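# Exact Stability Criteria for Scattering States in a Nonlinear Coherent Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Bogoliubov stability problem for the stationary scattering states of the one-dimensional nonlinear Schrödinger equation at a potential step, for any step height, current and wave amplitude. For repulsive interactions, the fourth-order non-Hermitian eigenvalue problem reduces exactly to a scalar Lamé equation. A state is unstable if and only if its density lies on a phase space loop on both sides and its slope at the edge is opposite in sign to the jump of the potential. There is then exactly one growing mode, whose rate is real and solves an explicit algebraic equation. This proves, together with its converse, the edge rule that Brattley, Huang and Das inferred numerically, in the case of an isolated edge. For rectangular barriers and wells we obtain the eigenvalue condition in closed form. The edge rule gives exactly the instabilities that persist at large width, but it fails for weak barriers. For potentials of arbitrary shape we derive an instability criterion, and show that it is also necessary for generic weak obstacles.

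## I. Introduction

A condensate flowing over an obstacle, or light crossing an inhomogeneous Kerr medium, has many stationary states. In most of them the density oscillates all the way to infinity. Following earlier studies of steps [1] and barriers [2], Brattley, Huang and Das [3] classified these states for steps, barriers and wells through the roots of a cubic polynomial. Such a classification does not say which states survive small perturbations. From numerical spectra of finite systems, those authors proposed an edge rule: an oscillating state is unstable when the slope of the density at an edge opposes the change of the mean density across it.

The analytical results we know of do not cover this situation. Without a potential, the periodic waves of the repulsive equation are spectrally stable [4,5]. With a potential or an inhomogeneous nonlinearity, instability criteria exist for real states on constant backgrounds [6,7], and recently for kinks [8]. Flows with a weak undulation on one side have been examined numerically [9]. The closest work is that of Takahashi [10], who reduced the Bogoliubov equations to quadratures in any region of constant potential. He noted that soliton trains carry modes of negative energy, and raised the question of their instability under a perturbing potential. Because these modes form a continuum, arguments that count finitely many negative-energy directions do not apply, and oscillatory instabilities have to be excluded by other means.

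The purpose of this paper is to turn the classification of Ref. [3] into a classification by stability. The cubic $f$ that determines a stationary state also determines its fluctuations at growth rate $\lambda$, through the equation $f(z)=4\lambda^2z$. Our tools are compound matrices [11], the recursion operator of the integrable equation [12], Hermite's solution of the Lamé equation [13] and the Evans function [14]. The new ingredients are an explicit solution of the compound system and a sum rule for the Evans function that holds for a potential of any shape.

Section II defines the model. Sections III–V derive the reduction and the sum rule. The step is treated in Secs. VI and VII, rectangular potentials in Sec. VIII and general potentials in Sec. IX. Section X gives our conclusions, and two appendices contain the algebra.

## II. Physical Model

We consider
$$i\partial_t\Psi=\left[-\tfrac12\partial_x^2+V+g|\Psi|^2\right]\Psi$$
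on the line. Except in Sec. VII we take $g>0$ and rescale $\Psi$ so that $g=1$. The potential has bounded variation and is constant on the two *tails*, $x<0$ (label $L$) and $x>a$ (label $R$). A step has $a=0$.

Let $\Psi=e^{-i\mu t}\psi(x)$ be a bounded, nonzero stationary state. With $\rho=|\psi|^2$ and $\nu=\mu-V$, it obeys $\psi''=2(\rho-\nu)\psi$. Define
$$\alpha={\rm Im}(\bar\psi\psi'),\qquad \beta=\tfrac12|\psi'|^2+\nu\rho-\tfrac12\rho^2 .$$
The current $\alpha$ is constant, while $d\beta=-\rho\,dV$. When $\alpha=0$ we take $\psi$ real. Where $V$ is constant, $\rho'^2=f(\rho)$ and $\rho''=f'(\rho)/2$, with
$$f(z)=4z^3-8\nu z^2+8\beta z-4\alpha^2=4(z-r_1)(z-r_2)(z-r_3).\tag{1}$$
Across an edge where $V$ jumps by $V_0$ and the density is $\rho_0$, the cubic changes by
$$\Delta f(z)=8V_0\,z(z-\rho_0).\tag{2}$$

In a tail, boundedness forces real roots $r_1\le r_2\le r_3$ and leaves two possibilities, named as in Ref. [3].

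- **Loop:** $0\le r_1\le\rho\le r_2$ and $\rho<r_3$. This includes dark soliton tails and supersonic plane waves. We call the tail *oscillating* if $r_1<r_2<r_3$.
- **Wing:** $\rho\ge r_2=r_3$, with $\rho$ constant or decreasing to $r_3$ away from the obstacle. This includes subsonic plane waves and decaying tails.

A perturbation $e^{-i\mu t}(ue^{\lambda t}+\bar ve^{\bar\lambda t})$ satisfies the Bogoliubov equations
$$\begin{aligned}u''&=(4\rho-2\nu-2i\lambda)u+2\psi^2v,\\ v''&=(4\rho-2\nu+2i\lambda)v+2\bar\psi^2u.\end{aligned}\tag{3}$$
We call the state *stable* if this problem has no $L^2$ spectrum in ${\rm Re}\,\lambda>0$.

Unstable eigenvalues lie in a bounded set. To see this, multiply the two equations by $\bar u$ and $\bar v$ and integrate. The imaginary parts give ${\rm Re}\,\lambda\,\|u\|^2={\rm Im}\int\psi^2\bar uv={\rm Re}\,\lambda\,\|v\|^2$, so $\|u\|=\|v\|$. The real parts then bound $\pm{\rm Im}\,\lambda$, and
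$${\rm Re}\,\lambda\le\sup\rho,\qquad |{\rm Im}\,\lambda|\le\sup\rho+\sup|\nu|.\tag{4}$$

We use two known facts. First, for constant $V$ and any state with periodic density, Eq. (3) has bounded solutions only for imaginary $\lambda$ [4]. The same is elementary for plane waves and for the vacuum.

Second, we use standard Evans function theory [14]. After the phase of $\psi$ is factored out, the coefficients in each tail are periodic or convergent, so the first fact excludes essential spectrum from ${\rm Re}\,\lambda>0$. There the solutions that decay into either tail do so exponentially, and they form a plane depending analytically on $\lambda$. The Evans function $E(\lambda)$ is the $4\times4$ determinant formed from analytic bases of the two planes. Its zeros are the eigenvalues, with their algebraic multiplicities.

## III. Reduction to a Lamé Equation

It is easier to find planes of solutions than individual solutions. For two solutions of Eq. (3), write $[uv]=u_1v_2-u_2v_1$, and similarly for other pairs of components. Define
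$$D=[uv],\qquad N=[u'v'],\qquad A=[uu'],\qquad B=[v'v],$$
$$H=[uv']+[u'v],\qquad 2i\lambda Y=[uv']-[u'v].$$
By Eq. (3), the vector $X=(Y,D,H,N,A,B)$ obeys
$$\begin{aligned}
Y'&=2D,\qquad D'=H,\qquad H'=2N+(8\rho-4\nu)D,\\
N'&=(4\rho-2\nu)H+4\lambda^2Y-2\psi^2B-2\bar\psi^2A,\\
A'&=2\psi^2D,\qquad B'=2\bar\psi^2D.
\end{aligned}\tag{5}$$
The Laplace expansion of the determinant of two pairs of solutions is
$$\langle X,\tilde X\rangle=D\tilde N+N\tilde D+A\tilde B+B\tilde A-\tfrac12H\tilde H-2\lambda^2Y\tilde Y.\tag{6}$$
This pairing is independent of $x$ for any two solutions of Eq. (5).

In a region of constant $V$, choose a root $z\neq0$ of
$$\Lambda(z)\equiv\frac{f(z)}{4z}=\lambda^2,\tag{7}$$
and a square root $s=\pm\sqrt z$. Define $y$, up to a constant factor, by
$$\frac{y'}{y}=\eta_s\equiv\frac{\lambda s-\rho'/2}{z-\rho}.\tag{8}$$
Appendix A shows that $y$ solves the Lamé equation
$$y''=(z+2\rho-2\nu)\,y,\tag{9}$$
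and that the following vector $X_s$ solves Eq. (5):
$$\begin{aligned}
Y&=y^2,\qquad D=yy',\qquad H=(yy')',\qquad N=2(z-\nu)yy'+\rho'y^2,\\
A&=\tfrac12\left[\psi^2y^2+\frac{(\psi y'-\psi'y)^2}{z}\right],\qquad
B=\tfrac12\left[\bar\psi^2y^2+\frac{(\bar\psi y'-\bar\psi'y)^2}{z}\right].
\end{aligned}\tag{10}$$

These vectors are eigenvectors of a matrix $T(x)$, written out in Appendix B:
$$TX_s=2\lambda s\,X_s,\qquad \langle TX,\tilde X\rangle=-\langle X,T\tilde X\rangle .\tag{11}$$
The same appendix shows that, for any potential and any two solutions of Eq. (5),
$$d\langle TX,\tilde X\rangle=-4\lambda^2\,(Y\tilde D-D\tilde Y)\,dV.\tag{12}$$

## IV. Constraints on Roots

In a tail, $\Lambda$ increases from $0$ to $\infty$ on $z>r_3$. Thus for $\lambda>0$, Eq. (7) has a largest root $z(\lambda)>r_3$, and $dz/d\lambda>0$.

All critical points of $\Lambda$ are real. For $\alpha=0$ this holds because $\Lambda$ is quadratic. For $\alpha\ne0$ the $r_j$ are positive, so Rolle's theorem gives the real cubic $z^2\Lambda'$ two real roots, and hence three. For nonreal $\lambda^2$, the roots of Eq. (7) are therefore simple, and they cannot be real. It follows that $z(\lambda)$ continues analytically to ${\rm Re}\,\lambda>0$, with
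$${\rm Im}\,z(\lambda)\;{\rm Im}\,\lambda>0\quad\text{for nonreal }\lambda.\tag{13}$$
We write $p=\sqrt{z(\lambda)}$ for the principal square root.

For an oscillating tail we will also need the boundary values. In the first quadrant,
$$[\arg(z-r_1)-\arg z]+\arg(z-r_2)+\arg(z-r_3)=2\arg\lambda<\pi .$$
The bracket is nonnegative, so
$${\rm Re}\,z\ge\tfrac12(r_2+r_3)>r_2 .\tag{14}$$

These inequalities determine the limit of $z$ as $\lambda\to i\omega$ with $\omega>0$. The cubic $f(z)+4\omega^2z$ has one root in $[0,r_1]$, which Eq. (14) excludes. If the other two are complex conjugates, Eq. (13) selects one of them. If they are real and distinct, the smaller has $\Lambda'<0$ and is excluded by Eq. (13). At $\lambda=0$, Eq. (14) leaves only $r_3$. Hence $z$ extends to ${\rm Re}\,\lambda\ge0$, jointly continuously in $\lambda$ and the $r_j$.

## V. Boundary Conditions

*For ${\rm Re}\,\lambda>0$, the solutions that decay to the left form the plane $X_L=X_{p_L}$, and those that decay to the right form the plane $X_R=X_{-p_R}$.*

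We first check that these vectors are regular. On a loop, $z$ is either nonreal or larger than $r_3$, so $z-\rho\ne0$. On a right wing, put $\kappa=\sqrt{z-r_1}$ and $\tau=\sqrt{\rho-r_1}$. Then $\lambda p=(z-r_3)\kappa$ and $\rho'/2=-(\rho-r_3)\tau$, so
$$\eta_{-p}=-\kappa-\frac{\rho-r_3}{\kappa+\tau}.\tag{15}$$
This is regular because ${\rm Re}\,\kappa>0$. On a left wing, $\eta_p$ is the negative of this expression. With the normalization $y_L(0)=y_R(a)=1$, both vectors are nonzero and analytic in $\lambda$.

For large real $\lambda$, Eq. (3) is a bounded perturbation of $u''=-2i\lambda u$, $v''=2i\lambda v$. It has two growing and two decaying solutions, all with rates $\sqrt\lambda\,[1+o(1)]$. The only solutions of Eq. (5) that decay at the rate $2\sqrt\lambda\,[1+o(1)]$ are therefore multiples of the vector representing the decaying plane. Since $\eta_{\pm p}\sim\pm\sqrt\lambda$ uniformly in $x$, our vectors decay at this rate. This proves the claim for large real $\lambda$, and the identity theorem extends it to the half plane.

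Continuing $X_L$ and $X_R$ through the obstacle by Eq. (5), we have $E=\langle X_L,X_R\rangle$. By Eq. (11), $\langle TX_L,X_R\rangle$ equals $2\lambda p_LE$ in the left tail and $2\lambda p_RE$ in the right tail. Integration of Eq. (12) gives the sum rule
$$(p_L-p_R)\,E=2\lambda G,\qquad G(\lambda)=\int(Y_LD_R-D_LY_R)\,dV.\tag{16}$$
The same argument applies to any two vectors of the form (10) on the two sides of a single edge:
$$(s_1+s_2)\langle X_{s_1},X_{s_2}\rangle=2\lambda(\nu_1-\nu_2)\,y_1^2y_2^2\,(\eta_{s_2}-\eta_{s_1}),\tag{17}$$
where the right side is evaluated at the edge. Below we write $\eta_L=\eta_{p_L}(0)$ and $\eta_R=\eta_{-p_R}(a)$.

## VI. Step: Positive Nonlinearity

Let $V=V_0\Theta(x)$ with $V_0\ne0$, and let $\rho_0$ and $\rho_0'$ be the density and its slope at the edge. Our main result is as follows.

*A bounded stationary state is unstable if and only if both tails are loops and $V_0\rho_0'<0$. In that case its spectrum in ${\rm Re}\,\lambda>0$ is one simple real eigenvalue, the unique positive solution of*
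$$2\lambda\,(p_Lp_R-\rho_0)+\rho_0'\,(p_L-p_R)=0,\tag{18}$$
*where $p_{L,R}^2$ is the largest root of $f_{L,R}(z)=4\lambda^2z$.*

### A. Absence of oscillatory instabilities

For a step, Eq. (16) becomes
$$(p_L-p_R)E=-2\lambda V_0F,\qquad F=\eta_L-\eta_R .\tag{19}$$
At an unstable eigenvalue $F=0$. Then $y_L$ and $y_R$ join to form an exponentially decaying $C^1$ solution of Eq. (9), with $z=z_L$ on the left and $z=z_R$ on the right. Multiplying by $\bar y$, integrating and taking the imaginary part gives
$${\rm Im}\,z_L\int_{-\infty}^0|y|^2dx+{\rm Im}\,z_R\int_0^\infty|y|^2dx=0 .$$
By Eq. (13), $\lambda$ must be real.

For real $\lambda$, differentiation of $\eta'+\eta^2=z+2\rho-2\nu$ gives $(y^2\partial_\lambda\eta)'=y^2\,dz/d\lambda$. Therefore
$$\frac{dF}{d\lambda}=\frac{dz_L}{d\lambda}\int_{-\infty}^0y_L^2\,dx+\frac{dz_R}{d\lambda}\int_0^\infty y_R^2\,dx>0 .$$
Thus $F$ has at most one zero in the half plane, and that zero is simple. Also, $F\to+\infty$ as $\lambda\to\infty$.

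### B. States with a wing

By reflection we may place the wing on the right, so that $\rho_0'\le0$. For $\lambda>0$, Eq. (15) gives $\eta_R<0$. We also have $\eta_L>0$, by Eq. (8) for a left loop and by Eq. (15) for a left wing. Hence $F>0$, and the state is stable.

### C. Loops on both sides

Now $z_{L,R}>\rho_0$ for all $\lambda\ge0$. By Eq. (2), $\Lambda_R-\Lambda_L=2V_0(z-\rho_0)$, so $z_L-z_R$ is nonzero and has the sign of $V_0$. Consequently $E$ and $F$ have the same positive zeros, with the same multiplicities. Substitution of Eq. (8) gives
$$F=\frac{(p_L+p_R)\left[2\lambda(p_Lp_R-\rho_0)+\rho_0'(p_L-p_R)\right]}{2(z_L-\rho_0)(z_R-\rho_0)} .$$
In particular, $F(0)$ has the sign of $V_0\rho_0'$. Since $F$ increases to infinity, it has a positive zero exactly when $V_0\rho_0'<0$. This completes the proof.

Reference [3] finds that the mean density of an oscillating state is larger on the side of higher potential. Its edge rule therefore reads $V_0\rho_0'<0$, which is the condition just derived.

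Equation (18) also bounds the growth rate. Since $p_Lp_R-\rho_0>|p_L-p_R|\min(p_L,p_R)$,
$$\lambda<\frac{|\rho_0'|}{2\sqrt{\min(r_{3L},r_{3R})}} .$$

As an exact example, take $\mu=5.06$, $V_0=2.4$, $\psi(0)=1$ and $\psi'(0)=-1$. Both tails oscillate, with $\Lambda_L=z^2-10.12(z-1)$ and $\Lambda_R=z^2-5.32(z-1)$. At $\lambda=1/5$ we have $p_L=3$ and $p_R=2$, which satisfy Eq. (18). The growth rate is exactly $1/5$.

## VII. Step: Negative Nonlinearity

For $g<0$ the answer follows from known results: *every nonzero bounded state at a step is unstable.* A tail is either a bright soliton tail, which has $\beta=0$ and no nodes, or it has periodic or constant density. Two soliton tails cannot be joined, because $\beta_L-\beta_R=V_0\rho_0\ne0$. Plane waves and all stationary elliptic waves of the attractive equation have spectrum in ${\rm Re}\,\lambda>0$ [15]. Cutting off their Bloch modes far out in the tail shows that this spectrum belongs to the essential spectrum of the full state.

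## VIII. Rectangular Barrier and Well

Return to $g=1$, and let $V=V_0\neq0$ on $0<x<a$ (label $P$) and $V=0$ elsewhere. Write $\rho_a=\rho(a)$.

### A. The eigenvalue condition

Let $z_1,z_2,z_3$ be the roots of $f_P(z)=4\lambda^2z$, and put $\Delta_j=\prod_{i\ne j}(z_j-z_i)$. *For every bounded state, including those whose interior lies on an unbounded branch,*
$$E=V_0^2\sum_{j=1}^3\sum_{s=\pm\sqrt{z_j}}\frac{(z_j-\rho_0)(z_j-\rho_a)\,[\eta_L-\eta_{-s}(0)]\,[\eta_R-\eta_s(a)]}{\Delta_j\,(p_L-s)(p_R-s)}\exp\left[\int_0^a\frac{2\lambda s\,dx}{z_j-\rho}\right].\tag{20}$$
This holds for nonreal $\lambda$ with distinct $z_j$, and continuity determines $E$ elsewhere.

Suppose first that $\alpha\ne0$. The $z_j$ are then nonreal, and Eq. (2) shows that they differ from $z_L$ and $z_R$. Inside the potential, take
$$y_s=\sqrt{z-\rho}\,\exp\int_0^x\frac{\lambda s\,dx'}{z-\rho}.$$
The six vectors $X_s$ have distinct eigenvalues under $T$, so they form a basis. By antisymmetry, $X_s$ pairs only with $X_{-s}$. Hence
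$$E=\sum_s\frac{\langle X_L,X_{-s}\rangle\langle X_s,X_R\rangle}{\langle X_s,X_{-s}\rangle}.$$

Equation (17) gives the two factors in the numerator. For the denominator, let $\nu_1\to\nu_2$ in Eq. (17) at fixed $\psi$ and $\psi'$, with $s_2=-s$ and $s_1\to s$. Since $\partial_\nu\Lambda=-2(z-\rho)$, we have $d\nu/ds=s\Lambda'/(z-\rho)$, and
$$\langle X_s,X_{-s}\rangle=-4\lambda^2z_j\Lambda'(z_j)=-4\lambda^2\Delta_j .\tag{21}$$
This yields Eq. (20). As an identity for $\langle X_L,X_R\rangle$, it is continuous in $\psi(0)$ and $\psi'(0)$. It therefore also holds for $\alpha=0$, with $s=0$ counted twice.

### B. Wide potentials

Suppose that the interior is oscillating, and lengthen it by $n$ whole periods. This leaves both edges unchanged, up to a constant phase. Each edge defines a bounded step state, to which Sec. VI applies.

*Fix $\delta>0$ smaller than the growth rate of any unstable edge. For large $n$, the number of eigenvalues with ${\rm Re}\,\lambda\ge\delta$, counted with multiplicity, equals the number of unstable edges. These eigenvalues converge exponentially in $n$ to the rates given by Eq. (18).*

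The argument is of the kind used for glued fronts [16]. Let $X_{\pm p}$ be the growing and decaying planes of the interior wave, normalized by $y_{\pm p}(0)=1$. Write
$$X_L=\frac{\langle X_L,X_{-p}\rangle}{\langle X_p,X_{-p}\rangle}X_p+Z,\qquad\langle Z,X_{-p}\rangle=0 .$$
The last condition says that $Z$ is a combination of planes that each contain a decaying solution. It therefore grows at a strictly smaller exponential rate than $X_p$. Pairing with $X_R$ at $x=a$ gives
$$\frac{\langle X_p,X_{-p}\rangle}{y_p(a)^2}\,E=E_{\rm left}E_{\rm right}+O(e^{-cn}),\qquad c>0,$$
uniformly on compact subsets of ${\rm Re}\,\lambda>0$. Here $E_{\rm left}$ and $E_{\rm right}$ are the Evans functions of the two steps. Rouché's theorem and the bound (4) complete the proof.

## IX. Smooth and Arbitrary Potentials

In this section both tails are oscillating.

### A. A criterion at any strength

Let $\xi$ solve the linearized stationary equation $\xi''=(4\rho-2\nu)\xi+2\psi^2\bar\xi$, with $\xi=\psi'$ for $x<0$. Define
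$$S=\int\delta\rho\;dV,\qquad \delta\rho=2\,{\rm Re}(\bar\psi\xi).\tag{22}$$
This is the rate of change of the force $\int\rho\,dV$ on the obstacle when the wave on the left is translated. For a step, $S=V_0\rho_0'$.

*If $S<0$, the number of positive real eigenvalues is odd, and the state is unstable. If $S>0$, that number is even.* Eigenvalues are counted with multiplicity.

As in Refs. [17,18], we compare the signs of the Evans function at small and large $\lambda$. Put $\mathcal E=(z_L-\rho_0)(z_R-\rho_a)E$, which corresponds to normalizing $y^2=z-\rho$ at each end of the obstacle. It is real for real $\lambda$ and analytic near $\lambda=0$. For large $\lambda$, the free equations of Sec. V give $\mathcal E\sim-8\lambda^4e^{2a\sqrt\lambda}<0$. It therefore suffices to prove
$$\mathcal E=-\lambda\left(\sqrt{r_{3L}}+\sqrt{r_{3R}}\right)S+O(\lambda^2).\tag{23}$$

Expand
$$X_L=X_L^0+\lambda\sqrt{r_{3L}}\,X_L^1+O(\lambda^2),\qquad X_R=X_R^0-\lambda\sqrt{r_{3R}}\,X_R^1+O(\lambda^2).$$
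Equations (5) and (6) and the matrix $T$ contain $\lambda$ only through $\lambda^2$, so in the rest of this argument they are taken at $\lambda=0$. All four coefficients solve Eq. (5). In their own tails they satisfy $TX^0=0$ and $TX^1=2X^0$, and $X^0$ has $D=-\rho'/2$.

By Eq. (12), $\langle TX,\tilde X\rangle$ is now independent of $x$. Evaluating $\langle TX_L^1,X_R^0\rangle$ and $\langle TX_L^1,X_R^1\rangle$ in both tails gives
$$\langle X_L^0,X_R^0\rangle=0,\qquad\langle X_L^1,X_R^0\rangle=-\langle X_L^0,X_R^1\rangle .$$
Thus Eq. (23) is equivalent to $\langle X_L^0,X_R^1\rangle=S$.

At $\lambda=0$ the component $Y$ plays no role. Let $M(\xi)$ be the other five components, formed from the solutions $(\psi,-\bar\psi)$ and $(\xi,\bar\xi)$ of Eq. (3). Its $D$ component is $\delta\rho$. The uniqueness property in Appendix B gives $X_L^0=-\frac12M(\xi)$, and also $X_R^0=-\frac12M(\psi')$ in the right tail.

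The variation $\xi$ has $\delta\alpha=0$. Because $d\beta=-\rho\,dV$, it has $\delta\beta=-S$ in the right tail. Choose a point $x_*$ there with $\rho'\ne0$. The variations with $\delta\alpha=0$ are spanned by $i\psi$, by $\psi'$, and by the solution $\xi_*$ with $\xi_*(x_*)=0$ and $\xi_*'(x_*)=\psi(x_*)$. Each of them satisfies $\langle M,X_R^1\rangle=2\,\delta\beta$:

- For $i\psi$, both $M$ and $\delta\beta$ vanish.
- For $\psi'$, we have $\delta\beta=0$ and $2\langle X_R^0,X_R^1\rangle=\langle TX_R^1,X_R^1\rangle=0$.
- For $\xi_*$, we have $\delta\beta=\rho'(x_*)/2$ and $(D,H,N,A,B)=(0,2\rho,\rho',\psi^2,\bar\psi^2)$ at $x_*$. By Eqs. (6) and (B1), the pairing is minus the $D$ component of $TX_R^1$, which gives $\rho'(x_*)$.

By linearity, $\langle X_L^0,X_R^1\rangle=-\delta\beta=S$, as required.

For a rectangular potential with $\rho_0'\rho_a'\neq0$, $S$ is explicit. Linearizing $\rho'^2=f(\rho)$ inside gives $(\delta\rho/\rho')'=4\rho\,\delta\beta/\rho'^2$, with $\delta\beta=-V_0\rho_0'$. Hence
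$$S=V_0(\rho_0'-\rho_a')+4V_0^2\rho_0'\rho_a'\int_0^a\frac{\rho\,dx}{\rho'^2},$$
where the path avoids any zeros of $\rho'$ by small detours in the complex plane.

### B. Weak potentials

Let $V=\epsilon U$, with $U=0$ for $x<0$. Fix an oscillating wave of the free equation, with density $\rho$ and roots $r_j$, and consider the state that equals this wave on $x<0$. For small $\epsilon$ its right tail is also oscillating. Assume that either $U$ is monotone and nonconstant, or $U=0$ for $x>a$ and $\int\rho\,dU\ne0$. Let $S_1=\int\rho'\,dU$.

*For small $\epsilon>0$, the state is stable if $S_1>0$. If $S_1<0$, it has exactly one unstable eigenvalue,*
$$\lambda=-\frac{\epsilon\sqrt{r_3}\,S_1}{2(r_3-r_1)(r_3-r_2)}+O(\epsilon^2).\tag{24}$$

By Eq. (16), every unstable eigenvalue is a zero of $G/\epsilon$. At $\epsilon=0$, Eq. (8) gives $y_Ly_R=c(\lambda)(z-\rho)$ with $c\ne0$. The continuity established in Sec. IV then implies
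$$G/\epsilon\;\to\;-2\lambda p\,c^2\int(z-\rho)\,dU,$$
uniformly on compact subsets of the *closed* half plane. The integral never vanishes, by Eq. (14) for monotone $U$ and by assumption otherwise. Together with Eq. (4), this shows that all unstable eigenvalues tend to zero with $\epsilon$. In particular, none emerges from any other point of the continuous spectrum.

Near the origin, Eqs. (21) and (23) give
$$\mathcal E/\lambda=-4(r_3-r_1)(r_3-r_2)\,\lambda-2\epsilon\sqrt{r_3}\,S_1+O(|\lambda|^2+\epsilon^2).$$
By the implicit function theorem, this has a single zero near the origin. It is real and is given by Eq. (24), which proves the claim.

A weak rectangular barrier or well with $\rho_0\ne\rho_a$ is thus stable when $V_0(\rho_0'-\rho_a')>0$ and unstable when this quantity is negative. This provides a counterexample to applying the edge rule to each edge of a finite barrier separately. Place both edges just after a density maximum, so that $\rho_a'<\rho_0'<0$. For small $V_0>0$, the left edge meets the instability condition $V_0\rho_0'<0$, but the state is stable.

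### C. Steep smooth steps

Take a step state with $\rho_0'\ne0$. Keep $\psi$ fixed on $x<0$, and replace the step by $V_0U(x/a)$, where $U$ has bounded variation, vanishes for negative argument and equals one for argument greater than one.

*For small $a$, the number of unstable eigenvalues is that of the sharp step, and any growth rate converges to the solution of Eq. (18).*

As $a\to0$, $G\to-V_0F$ uniformly on compact subsets of the closed half plane. By Eq. (4) and Hurwitz's theorem, it suffices to show that $F$ has no zero on the imaginary axis. We already know that $F(0)\ne0$, and by conjugation we may take $\lambda=i\omega$ with $\omega>0$.

If $z_L$ is real, then ${\rm Im}\,\eta_L=\omega p_L/(z_L-\rho_0)>0$. Otherwise $y_L$ is a Floquet solution of a self-adjoint periodic equation at nonreal energy. By continuity it does not grow to the left, so it decays, and ${\rm Im}\,\eta_L={\rm Im}\,z_L\int_{-\infty}^0|y_L|^2dx>0$. In the same way ${\rm Im}\,\eta_R<0$. Hence ${\rm Im}\,F>0$, which completes the proof.

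## X. Conclusions and Outlook

The spectral stability of every bounded stationary state at a step is now determined, for both signs of the nonlinearity. In the repulsive case there is at most one growing mode, and its rate follows from two cubics and Eq. (18). The edge rule of Ref. [3] is exact for oscillating states at an isolated step. It survives steep smoothing, and it accounts for all instabilities of a wide barrier or well whose rates stay bounded away from zero. For finite obstacles it must be replaced by the condition $S<0$, which implies instability at any strength and is also necessary for generic weak potentials.

For strong barriers and wells, Eq. (20) is the exact eigenvalue condition, but we have not counted its complex zeros. In particular, Sec. VIII B does not exclude modes whose growth rates vanish as the width increases. Nonlinear stability and the ring geometry are also left open.

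## Appendix A: Solution of the Compound System

Put $d=z-\rho$ and $q=z+2\rho-2\nu$. Using $4\lambda^2s^2=f(z)$, $\rho'^2=f(\rho)$ and $\rho''=f'(\rho)/2$, Eq. (8) gives
$$\eta'+\eta^2=\frac{f(z)-f(\rho)-d\,f'(\rho)}{4d^2}=q,$$
which is Eq. (9). Expanding $(d\,\eta+\rho'/2)^2=f(z)/4$ gives
$$(z-\rho)\eta^2+\rho'\eta=z^2+z(\rho-2\nu)+|\psi'|^2 .\tag{A1}$$

The equations for $Y'$ and $D'$ in Eq. (5) hold by definition, and
$$H'=4qyy'+2\rho'y^2=2N+(8\rho-4\nu)D.$$
Let $W=\psi y'-\psi'y$ and $\tilde W=\bar\psi y'-\bar\psi'y$. Then $W'=z\psi y$ and $\tilde W'=z\bar\psi y$, which give the equations for $A'$ and $B'$.

For the remaining equation, Eq. (A1) implies $W\tilde W=z(\eta^2-z-\rho+2\nu)y^2$. Since $\bar\psi W-\psi\tilde W=-2i\alpha y$, we obtain
$$\psi^2B+\bar\psi^2A=\left[\rho(\eta^2-z+2\nu)-2\alpha^2/z\right]y^2 .$$
The left side of the $N'$ equation minus its right side, divided by $y^2$, is therefore
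$$(2z-4\rho)(\eta^2+q)+\rho''+2\rho'\eta-4\lambda^2+2\rho(\eta^2-z+2\nu)-4\alpha^2/z .$$
With Eq. (A1) and $\rho''=2|\psi'|^2+4\rho(\rho-\nu)$, this reduces to $4[\Lambda(z)-\lambda^2]=0$.

## Appendix B: The Matrix $T$

The matrix $T$ comes from letting the recursion operator [12] act on pairs of solutions, but its properties can be checked directly. Define $\hat X=TX$ by
$$\begin{aligned}
\hat Y&=N+2(\nu-\rho)D,\\
\hat D&=\rho H-\rho'D+2\lambda^2Y-\psi^2B-\bar\psi^2A,\\
\hat H&=2\rho N+(4\lambda^2-2|\psi'|^2)D-2\psi\psi'B-2\bar\psi\bar\psi'A,\\
\hat N&=\rho'N+(2\lambda^2-|\psi'|^2)H+4\lambda^2(\nu-\rho)Y-\psi'^2B-\bar\psi'^2A,\\
\hat A&=\psi^2N-\psi\psi'H+\psi'^2D+2i\alpha A,\\
\hat B&=\bar\psi^2N-\bar\psi\bar\psi'H+\bar\psi'^2D-2i\alpha B.
\end{aligned}\tag{B1}$$
The terms of $\langle TX,X\rangle$ cancel in pairs, which proves antisymmetry.

Let $X$ solve Eq. (5) with $\nu$ constant. Using $\psi''=2(\rho-\nu)\psi$ and $\bar\psi\psi'=\rho'/2+i\alpha$, we find $\hat Y'=2\hat D$ and
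$$\begin{aligned}
\hat D'={}&2\rho N+(4\rho^2-4\nu\rho+4\lambda^2-\rho'')D-2\psi\psi'B-2\bar\psi\bar\psi'A=\hat H,\\
\hat A'={}&2\psi^2(\hat D+\rho'D)+(4i\alpha\psi^2-4\rho\psi\psi')D=2\psi^2\hat D,\\
\hat H'={}&2\rho'N+(4\lambda^2-2|\psi'|^2)H+8\lambda^2\rho Y-2\psi'^2B-2\bar\psi'^2A\\&+(8\rho-4\nu)(\hat D-2\lambda^2Y)\\={}&2\hat N+(8\rho-4\nu)\hat D,\\
\hat N'={}&4(\rho^2-\nu\rho+\lambda^2)N+2\rho\rho'H\\&+\left[8\lambda^2\rho-(8\rho-4\nu)|\psi'|^2-2\bar\psi^2\psi'^2-2\psi^2\bar\psi'^2\right]D\\
&-\left[2\rho'\psi^2+4(\rho-\nu)\psi\psi'\right]B-\left[2\rho'\bar\psi^2+4(\rho-\nu)\bar\psi\bar\psi'\right]A\\
={}&(4\rho-2\nu)\hat H+4\lambda^2\hat Y-2\psi^2\hat B-2\bar\psi^2\hat A .
\end{aligned}$$
The computation of $\hat B'$ mirrors that of $\hat A'$. Thus $TX$ also solves Eq. (5). When $\nu$ varies, the only additional terms are $2D\,d\nu$ in $d\hat Y$ and $4\lambda^2Y\,d\nu$ in $d\hat N$. Inserting them in Eq. (6) gives Eq. (12).

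We also need a uniqueness property. Suppose that a solution of Eq. (5) has $D=\lambda^2Y=0$ on an interval. Then $H=N=0$, while $A$ and $B$ are constants with $\psi^2B+\bar\psi^2A=0$. If $\alpha\ne0$, the phase of $\psi$ varies, so $A=B=0$. If $\psi$ is real, the same conclusion holds whenever $A=B$, which is true of every vector to which we apply this property.

Finally, the $Y$ component of $TX_s$ is $2(z-\rho)yy'+\rho'y^2=2\lambda s\,y^2$. Applying the uniqueness property to $TX_s-2\lambda sX_s$ proves Eq. (11).
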